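\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\lp}{\mathrm{loop}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{\bfseries A short proof of the Fourier-type formula\\ for orthogonal Weingarten functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Collins and Matsumoto that expands the
orthogonal Weingarten function in zonal spherical functions.
We apply a Young symmetrizer to one pair partition, and compute one coordinate
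of the image of this vector under the Gram matrix.
Neither Jack polynomial theory nor Young's orthogonal idempotents are needed.
The decomposition of the module of pair partitions and the product formula for
$Z_\lambda(1^d)$ are proved along the way.
\end{abstract}

\section{Introduction}

Weingarten calculus \cite{W,C,CS} reduces the integration of polynomials over
the orthogonal group $O(d)$ to a problem of linear algebra: to find the
pseudo-inverse of the Gram matrix $G=(d^{\lp(\mm,\nn)})$, whose rows and columns
are indexed by pair partitions.
Collins and Matsumoto \cite[Theorem 3.1]{CM} solved this problem by a
Fourier-type formula.
Their proof draws on the theory of the Gelfand pair $(S_{2n},H_n)$ and of zonal
polynomials \cite[VII]{Mac}, from which it takes the expansion of power sums in
zonal polynomials and the product formula for $Z_\lambda(1^d)$.
A later derivation by Novaes \cite{N} starts from these two facts and from the
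integrals of Schur functions over $O(d)$.

The simplest proof we know of is due to Zinn-Justin \cite{ZJ}; see also \cite{Mat}.
He represents $G$ in the group algebra of $S_{2n}$ by a product of Jucys--Murphy
elements. He then expands this product in Young's orthogonal idempotents,
quoting the theorem of Jucys and Murphy \cite{J,Mu} for the eigenvalues.
Finally, a further identity between Jucys--Murphy elements and the
hyperoctahedral group determines which standard tableaux contribute.

The present paper shows that one explicit vector for each eigenvalue can replace
this machinery.
The vector is obtained from a pair partition by antisymmetrizing the columns of
a tableau and then symmetrizing its rows.
It satisfies a linear relation, proved by finding two points in the same column,
and this relation gives the eigenvalue one factor at a time.
We use no orthogonal idempotents, no spectral theorem for Jucys--Murphy elements
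and no classification of tableaux.
All that we assume is the definition of the irreducible representations of the
symmetric group by Young symmetrizers, and the first facts about representations
of finite groups.

The ingredients have antecedents.
The eigenvalues of $G$ were found by Hanlon and Wales \cite{HW}.
Their eigenvectors, recalled in \cite[Section 3]{RSS}, are built from the same two
symmetrizers in the opposite order.
Lemma \ref{lem:relation} is a classical Garnir-type relation, and is an
elementary special case of the theory in \cite{J,Mu}.
Lemma \ref{lem:thrall} is Thrall's decomposition \cite{T}, which we prove by a
standard argument; compare \cite[VII.2]{Mac} and \cite[Lemma 3.1]{MP}.
The insertion of one pair at a time in Lemma \ref{lem:eigenvalue} comes from
\cite[Proposition 3]{ZJ}.
Our contribution is to perform this insertion on a single coordinate of a vector
for which each step is multiplication by a number.

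Section \ref{sec:reminders} defines the Gram and Weingarten matrices.
The formula is stated in Section \ref{sec:statement} and proved in
Section \ref{sec:proof}. Section \ref{sec:consequences} records two consequences
of the proof.

\section{Gram and Weingarten matrices for the orthogonal group}
\label{sec:reminders}

Fix positive integers $d$ and $n$, and write $\cM=\cM(2n)$ for the set of
partitions of $\{1,\dots,2n\}$ into pairs. It has $(2n)!/(2^nn!)$ elements.
For $\mm,\nn\in\cM$, draw the pairs of $\mm$ and those of $\nn$ as edges on
$\{1,\dots,2n\}$. The result is a disjoint union of loops along which the two
kinds of edges alternate; a common pair gives a loop with two vertices.
Let $\lp(\mm,\nn)$ be the number of loops. The {\it Gram matrix}
$G=G^{O(d)}$ has entries
$$
G(\mm,\nn)=d^{\lp(\mm,\nn)}.
$$
The {\it Weingarten matrix} $\Wg^{O(d)}$ is the Moore--Penrose pseudo-inverse of
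$G$. As $G$ is real and symmetric, this is the matrix that inverts $G$ on its
image and vanishes on its kernel. Equivalently, it is the unique matrix $W$ with
$GWG=G$, $WGW=W$ and $GW=WG$.

The interest of this matrix comes from the integration formula of Collins and
\'Sniady \cite{CS}, which we shall use only in Section \ref{sec:consequences}:
\begin{equation}\label{eq:CS}
\int_{O(d)} g_{i_1j_1}\cdots g_{i_{2n}j_{2n}}\,dg
=\sum_{\mm,\nn\in\cM}\Wg^{O(d)}(\mm,\nn)
\prod_{\{a,b\}\in\mm}\delta_{i_a,i_b}\prod_{\{a,b\}\in\nn}\delta_{j_a,j_b}.
\end{equation}

\section{The Fourier-type formula}
\label{sec:statement}

The group $S_{2n}$ acts on $\cM$ by relabelling the points, and we write this
action as $\sigma\cdot\mm$. The stabilizer of
$$
\mt=\{\{1,2\},\{3,4\},\dots,\{2n-1,2n\}\}
$$
is the hyperoctahedral group $H_n$, of order $2^nn!$.
As in \cite{CM}, we also regard $\mm\in\cM$ as a permutation, by listing each
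pair increasingly and ordering the pairs by their smaller points.
This permutation sends $\mt$ to $\mm$, and $\mt$ itself becomes the identity.

For a partition $\lambda\vdash n$, let $\ell(\lambda)$ be its number of parts and
let $2\lambda=(2\lambda_1,2\lambda_2,\dots)$.
Let $\chi^{2\lambda}$ be the corresponding irreducible character of $S_{2n}$, and
$f^{2\lambda}$ its degree.
The {\it zonal spherical function} and the {\it zonal polynomial} are
$$
\omega^\lambda(\sigma)=\frac{1}{2^nn!}\sum_{\zeta\in H_n}\chi^{2\lambda}(\sigma\zeta),
\qquad
Z_\lambda=\sum_{\mm\in\cM}\omega^\lambda(\mm)\,p_{\Xi(\mm)}.
$$
Here the coset-type $\Xi(\mm)\vdash n$ lists the half-sizes of the loops formed by
$\mt$ and $\mm$, and $p_{\Xi(\mm)}$ is the corresponding product of power sums.
Grouping the terms by coset-type gives the definition of $Z_\lambda$ used in \cite{CM}.
When $d$ variables are set to $1$ and the others to $0$, we get
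\begin{equation}\label{eq:Zdef}
Z_\lambda(1^d)=\sum_{\mm\in\cM}\omega^\lambda(\mm)\,d^{\lp(\mt,\mm)}.
\end{equation}
Put
$$
c_\lambda(d)=\prod_{(i,j)\in\lambda}(d+2j-i-1),
$$
where $(i,j)$ denotes the box in row $i$ and column $j$.

\begin{thm}[Collins--Matsumoto \cite{CM}]\label{thm:main}
For all positive integers $d,n$ and all $\mm,\nn\in\cM(2n)$,
\begin{equation}\label{eq:main}
\Wg^{O(d)}(\mm,\nn)=\frac{2^nn!}{(2n)!}
\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le d}}
f^{2\lambda}\,\frac{\omega^\lambda(\mm^{-1}\nn)}{Z_\lambda(1^d)}.
\end{equation}
Moreover, $Z_\lambda(1^d)=c_\lambda(d)$ for every $\lambda\vdash n$.
\end{thm}

The last assertion is classical and is an input to the proof in \cite{CM}.
Here it will be part of the conclusion.

\begin{example}
Take $n=3$ and $d=2$, so that $G$ is a singular $15\times15$ matrix.
The partitions $(3)$ and $(2,1)$ contribute, with $f^{2\lambda}=1,9$ and
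$c_\lambda(2)=48,8$ respectively. Hence
$\Wg^{O(2)}(\mm,\nn)=\frac1{720}+\frac{3}{40}\,\omega^{(2,1)}(\mm^{-1}\nn)$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The plan is to diagonalize $G$ on the permutation module $V=\bC[\cM]$, with one
test vector for each eigenvalue. We write $v(\mm)$ for the coefficient of $\mm$
in $v\in V$. Relabelling preserves loops, so $G$ commutes with $S_{2n}$.

Given $\lambda\vdash n$, fill the diagram of $2\lambda$ with $1,\dots,2n$, row
after row from the top, each row from left to right.
The pairs of $\mt$ then occupy the {\it dominoes} $\{(i,2j-1),(i,2j)\}$ with
$(i,j)\in\lambda$. Let $R$ and $C$ be the groups of permutations that preserve
each row and each column respectively, and put
$$
\kappa=\sum_{\gamma\in C}\sgn(\gamma)\,\gamma,\qquad
y=\sum_{\rho\in R}\rho\,\kappa,\qquad
v_\lambda=y\cdot\mt\in V.
$$
Besides complete reducibility and Schur's lemma, we use two textbook facts.
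\begin{itemize}
\item[(A)] The left ideal $\bC[S_{2n}]\,y$ is irreducible with character
$\chi^{2\lambda}$, and different $\lambda$ give non-isomorphic modules
\cite[Theorem 4.3]{FH}.
\item[(B)] In a unitary representation of a finite group $\Gamma$, the orthogonal
projection onto the isotypic component of an irreducible character $\chi$ is
$\frac{\chi(1)}{|\Gamma|}\sum_{\sigma\in\Gamma}\chi(\sigma^{-1})\sigma$
\cite[\S2.4]{FH}.
\end{itemize}

\begin{lem}\label{lem:relation}
If the point $a$ lies in row $i$ and column $q$, then
$\sum_{b<a}(a\ b)\,y=(q-i)\,y$.
\end{lem}

\begin{proof}
Each of the $q-1$ points $b$ to the left of $a$ contributes $y$, because
$(a\ b)\in R$. We show that each of the $i-1$ rows $B$ above $a$ contributes $-y$.

Let $X=B\cup\{a\}$, and let $s_X$ be the sum of all permutations of $X$.
For $\rho\in R$, the set $\rho^{-1}X$ consists of $B$ and a point in a lower row,
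so it contains two points of one column. Their transposition fixes
$s_{\rho^{-1}X}$ and changes the sign of $\kappa$. Hence
$s_X\rho\kappa=\rho\,s_{\rho^{-1}X}\kappa=0$.
Sum over $\rho$, and sort the permutations of $X$ by the image of $a$.
Since the permutations of $B$ fix $y$, we obtain
\[
0=s_X\,y=|B|!\,\Bigl(y+\sum_{b\in B}(a\ b)\,y\Bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:thrall}
We have $v_\lambda(\mt)>0$. The module $V_\lambda$ generated by $v_\lambda$ is
irreducible with character $\chi^{2\lambda}$, and
$V=\bigoplus_{\lambda\vdash n}V_\lambda$.
\end{lem}

\begin{proof}
The number $v_\lambda(\mt)$ is the sum of $\sgn(\gamma)$ over all
$(\rho,\gamma)\in R\times C$ with $\gamma\cdot\mt=\rho^{-1}\cdot\mt$.
Such a $\gamma$ sends both boxes of each domino to the same row.
It therefore permutes columns $2j-1$ and $2j$ in the same way for every $j$, and
so it is even. Since the term $\rho=\gamma=\mathrm{id}$ occurs, $v_\lambda(\mt)>0$.
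Thus $V_\lambda$ is a nonzero quotient of the irreducible module in (A), and is
isomorphic to it.

Let $p(n)$ be the number of partitions of $n$. We have found $p(n)$ non-isomorphic
irreducible submodules of $V$. On the other hand, a matrix commuting with $S_{2n}$
is constant on the orbits of $S_{2n}$ in $\cM\times\cM$. The orbit of $(\mm,\nn)$ is
determined by the half-sizes of its loops, which form a partition of $n$.
So the commutant has dimension at most $p(n)$.
This dimension is the sum of the squares of the multiplicities in $V$, which
leaves no room for another summand.
\end{proof}

\begin{lem}\label{lem:eigenvalue}
The matrix $G$ acts on $V_\lambda$ as the scalar $c_\lambda(d)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:thrall} and Schur's lemma, $G$ acts on $V_\lambda$ as the scalar
$(Gv)(\mt)/v(\mt)$, where $v=v_\lambda$.
For $0\le k\le n$, let $\cM_k$ be the set of pair partitions that contain the
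last $n-k$ pairs of $\mt$, and put
$$
F_k=\sum_{\mm\in\cM_k}d^{\lp(\mt,\mm)}\,v(\mm).
$$
Then $F_0=d^n\,v(\mt)$ and $F_n=(Gv)(\mt)$.

Let $1\le k\le n$, and let $(i,2j-1)$ be the box of $a=2k-1$.
Every element of $\cM_k\setminus\cM_{k-1}$ is uniquely of the form
$(a\ b)\cdot\mm$ with $b<a$ and $\mm\in\cM_{k-1}$; indeed, $b$ must be its partner
of $2k$. Passing from $\mm$ to $(a\ b)\cdot\mm$ splices the loop $\{a,2k\}$ into
the loop through $b$, so it lowers $\lp(\mt,\mm)$ by one. Therefore
$$
F_k=\sum_{\mm\in\cM_{k-1}}d^{\lp(\mt,\mm)}
\Bigl(v(\mm)+\frac1d\sum_{b<a}v\bigl((a\ b)\cdot\mm\bigr)\Bigr).
$$
Lemma \ref{lem:relation} gives $\sum_{b<a}(a\ b)\cdot v=(2j-i-1)\,v$, so the inner
sum equals $(2j-i-1)\,v(\mm)$. Hence
$$
F_k=\frac{d+2j-i-1}{d}\,F_{k-1}.
$$
As $k$ runs from $1$ to $n$, the box $(i,j)$ runs through $\lambda$, and we get
$F_n=c_\lambda(d)\,v(\mt)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
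Let $E_\lambda$ be the orthogonal projection onto $V_\lambda$.
If $\ell(\lambda)\le d$, all factors of $c_\lambda(d)$ are positive.
Otherwise the box $(d+1,1)$ gives a zero factor.
So Lemmas \ref{lem:thrall} and \ref{lem:eigenvalue} yield
\begin{equation}\label{eq:spectral}
G=\sum_{\lambda\vdash n}c_\lambda(d)\,E_\lambda,
\qquad
\Wg^{O(d)}=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le d}}
\frac{E_\lambda}{c_\lambda(d)}.
\end{equation}
We have $\sigma\cdot\nn=\mm$ exactly when $\sigma^{-1}=\nn\zeta\mm^{-1}$ for some
$\zeta\in H_n$. Thus (B) gives
\begin{equation}\label{eq:entries}
E_\lambda(\mm,\nn)=\frac{f^{2\lambda}}{(2n)!}\sum_{\zeta\in H_n}
\chi^{2\lambda}(\nn\zeta\mm^{-1})
=\frac{2^nn!}{(2n)!}\,f^{2\lambda}\,\omega^\lambda(\mm^{-1}\nn).
\end{equation}
This proves \eqref{eq:main} with $c_\lambda(d)$ in the denominator.
Finally, $E_\lambda G$ commutes with $S_{2n}$, so its diagonal entries are all equal.
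By \eqref{eq:entries} and \eqref{eq:Zdef},
\[
f^{2\lambda}c_\lambda(d)=\tr(E_\lambda G)
=|\cM|\sum_{\mm\in\cM}E_\lambda(\mt,\mm)\,G(\mm,\mt)
=f^{2\lambda}Z_\lambda(1^d).\qedhere
\]
\end{proof}

\begin{example}
For $\lambda=(1,1)$ the rows are $\{1,2\}$ and $\{3,4\}$. In an obvious notation,
$$
v_\lambda=8\,(12|34)-4\,(13|24)-4\,(14|23).
$$
Here $F_0=F_1=8d^2$ and $F_2=8d^2-4d-4d$, which gives the eigenvalue $d(d-1)$.
\end{example}

\section{Two consequences}
\label{sec:consequences}

The projections $E_\lambda$ do not depend on $d$. The first identity in
\eqref{eq:spectral} is therefore an identity of polynomials, valid for every
complex $d$. In particular
$$
\det G^{O(d)}=\prod_{\lambda\vdash n}c_\lambda(d)^{f^{2\lambda}},
$$
and for a positive integer $d$ the Gram matrix is invertible exactly when $d\ge n$.

For the same reason, $\Wg^{O(d)}$ and $G^{O(k)}$ are diagonalized together.
Let $k\le d$ be a positive integer. Summing \eqref{eq:CS} over
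$i_a=j_a\in\{1,\dots,k\}$ and using \eqref{eq:spectral}, we recover
\cite[Theorem 5.1]{CM}:
$$
\int_{O(d)}(g_{11}+\cdots+g_{kk})^{2n}\,dg
=\tr\bigl(\Wg^{O(d)}G^{O(k)}\bigr)
=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le k}}
f^{2\lambda}\,\frac{Z_\lambda(1^k)}{Z_\lambda(1^d)}.
$$

\end{document}
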